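# GROWTH AND LINEARIZATION OF THE MEROMORPHIC SOLUTIONS OF THE DISCRETE PAINLEVÉ-III EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the growth of every meromorphic solution of the discrete Painlevé III equation (d-P$_{\rm III}$) and of its asymmetric form $q$-P$_{\rm VI}$, for $|q|\neq1$ and without genericity assumptions. The rational and the linearizable (Bessel type) solutions are exactly those whose Nevanlinna characteristic is $o(|\log r|^3)$. Moreover, a single-valued solution with confined singularities is linearizable or is meromorphic at $0$ or at $\infty$. For general parameters d-P$_{\rm III}$ has exactly two such solutions.

## 1. Introduction

The discrete Painlevé III equation
$$x(\mu t)\,x(t/\mu)=\frac{(x-at)(x-t/a)}{(x-b)(x-1/b)},\qquad x=x(t),\tag{1}$$
is one of the oldest $q$-difference Painlevé equations. It was obtained in [1] by singularity confinement. Grammaticos, Nijhoff, Papageorgiou, Ramani and Satsuma [2] reduced it, under one constraint on the parameters, to a Riccati equation solved by $q$-Bessel functions. They also gave rational solutions of degenerate cases, and conjectured that the equation defines new special functions. The Bessel solutions were soon extended to Casorati determinants [3]. Jimbo and Sakai [4] showed that the asymmetric form of (1) is a $q$-analogue of P$_{\rm VI}$, for which one now knows hypergeometric [5] and algebraic [6] solutions and the space of initial conditions [7].

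Less is known about the other solutions as functions of $t$. For generic parameters, Ohyama [8] classified the solutions of $q$-P$_{\rm VI}$ that are analytic around the origin. Mano [9] and Roffelsen [10], the latter building on [11,12], used the Lax pair to obtain the asymptotics along a spiral $q^{\mathbb Z}t_0$ and the connection between $0$ and $\infty$, again for generic parameters. Consequences for solutions on open domains are also drawn in [10]. In the Nevanlinna approach to integrability [13], a solution of order zero serves to detect $q$-Painlevé equations [14], and solutions of linear $q$-difference equations are known to satisfy $T(r)=O(\log^2r)$ [15]. As far as we know, the growth of the transcendents themselves has not been determined, nor have the single-valued solutions been classified.

We treat both questions for (1) and for $q$-P$_{\rm VI}$, with $|\mu|\ne1$ and all resonances allowed. For a solution meromorphic on $\mathbb C^*$, or on a finite cover of it, we compute the characteristic at both ends. It is of order $\log^4 r$ if some singularity is not confined. Otherwise it is an integer multiple of a fixed constant times $|\log r|^3$, up to $O(\log^2r)$, and the two integers vanish exactly for the rational and the linearizable solutions. These integers obey a sum rule, which classifies the single-valued solutions with confined singularities. For (1), such a solution is linearizable, or else it is meromorphic in the whole plane and
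$$T(r,x)=\frac{\log^3r}{6\log^2|\mu|}+O(\log^2r).\tag{2}$$
The full statements are collected in section 6.

## 2. The discrete P$_{\rm III}$ and its singularities

We begin with the setting. The equation of [1,2] is brought to the form (1) by scaling, unless an extreme coefficient of its numerator or denominator vanishes. We leave those degenerate equations aside. We assume $0<|\mu|<1$, put $q=\mu^2$, and work with the asymmetric form
$$x_{n+1}x_{n-1}=\frac{x_n^2-A_nt_nx_n+t_n^2}{x_n^2-B_nx_n+1},\qquad t_n=\mu^nt.\tag{3}$$
Here $A_n=a_n+1/a_n$ and $B_n=b_n+1/b_n$ are arbitrary constants depending only on the parity of $n$. Up to scaling, this is $q$-P$_{\rm VI}$.

Fix $m\ge1$, write $t=\tau^m$, choose $p$ with $p^m=q$, and put $\ell=\log(1/|p|)$. A *solution* is a sequence of functions meromorphic for $\tau\in\mathbb C^*$ that satisfies (3) and $x_{n+2}(\tau)=x_n(p\tau)$. Neither $x_n$ nor the denominator in (3) may vanish identically. A solution of (1) gives one through $x_n=x(\mu^nt)$.

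We use the notation
$$y_n=1/x_n,\quad s_n=t_n/x_n,\quad z_n=1/s_n,\quad P_n(s)=s^2-A_ns+1,\quad Q_n(x)=x^2-B_nx+1 .$$
Equation (3) then reads
$$Q_n(x_n)\frac{x_{n-1}}{x_n}=P_n(s_n)\frac{x_n}{x_{n+1}}=:\Omega_n.\tag{4}$$
Substitution shows that it has the two symmetries
$$x_n\to s_n,\qquad A_n\leftrightarrow B_n,\tag{5a}$$
$$x_n\to z_{-n}\ (n\text{ even}),\qquad x_n\to y_{-n}\ (n\text{ odd}),\qquad \tau\to1/\tau,\qquad A_0\leftrightarrow B_0.\tag{5b}$$

A solution is *linearizable* if $\mathbb C(\tau,x_0,x_1)=\mathbb C(\tau,w)$, where $w$ is transcendental and $w(p\tau)$ is a homographic function of $w(\tau)$ with coefficients in $\mathbb C(\tau)$. The basic example is the Bessel case of [2]:
$$x(\mu t)=\frac{x-at}{b(x-b)},\qquad a^2=\mu b^2.\tag{6}$$

We now count singularities, in the spirit of Halburd's method [16,17]. At a point $\tau_0\in\mathbb C^*$, let $\alpha,\beta$ be the orders of $x_{n+1},x_{n-1}$, negative at poles. Let $i,j\ge0$ be the orders of vanishing of $P_n(s_n)$ and $Q_n(x_n)$, taken to be $0$ if they do not vanish. By (3), $\alpha+\beta=i-j$, also when $x_n$ is $0$ or $\infty$. Define an effective divisor $\gamma_n$ by the multiplicities
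$$\gamma_n=\max(0,\alpha-i,-\alpha-j)=\max(0,\beta-i,-\beta-j).\tag{7}$$
It measures the part of a zero or pole of $x_{n\pm1}$ that is not accounted for by a zero of $P_n$ or $Q_n$.

We claim that $\gamma_{n+1}=\gamma_{n-1}$. Both vanish where $x_n\ne0,\infty$. At a pole of $x_n$ of order $k$ they equal $k-\min(k,j_{n\pm1})$. There (3) gives $x_{n+1}x_{n-1}=1+O((\tau-\tau_0)^k)$. As $Q_{n+1}=Q_{n-1}$ is a reciprocal polynomial, the two minima agree. Zeros of $x_n$ are covered by (5a).

So $\gamma_0+\gamma_1$ is invariant under $\tau\to p\tau$. Its points carry the cyclic singularity patterns. Let $g$ be its degree on $\mathbb C^*/p^{\mathbb Z}$. We call the solution *confined* if $g=0$.

Finally, with $(\cdot)_0$ and $(\cdot)_\infty$ denoting divisors of zeros and poles,
$$(x_{n+1})_\infty+(x_{n-1})_\infty-(Q_n(x_n))_0=\gamma_n-\varphi_n,\tag{8}$$
where $\varphi_n$ is effective and supported on the finite set $t_n=a_n^{\pm1}b_n^{\pm1}$. Indeed, writing $\alpha^\pm=\max(\pm\alpha,0)$, the left side has multiplicity
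$$\alpha^-+\beta^--j=\alpha^++\beta^+-i.$$
If $\gamma_n>0$, say $\alpha>i$, then $\beta<0$ and this equals $\gamma_n$. If $\gamma_n=0$, it lies between $-\min(i,j)$ and $0$. Both $i$ and $j$ can be positive only on the stated set.

## 3. The growth of the solutions

Define $K_n$ by
$$y_n^2+y_{n+1}^2-B_ny_n-B_{n+1}y_{n+1}+1=K_ny_ny_{n+1},\tag{9}$$
and $L_n$ by the same formula with $z,A$ in place of $y,B$. At $t=0$ the conics (9) are invariant, and in the symmetric case the mapping is then the autonomous one solved in [2]. Solving (9) for either variable gives
$$\left(\frac{1+|y_{n+1}|}{1+|y_n|}\right)^{\pm1}\le C(1+|K_n|),\tag{10}$$
and likewise for $z$ and $L_n$.

Let $\zeta_n=x_nx_{n+1}/(s_ns_{n+1})$. We say that step $n$ has *type* $y$ if $|\zeta_n|\ge1$, and type $z$ otherwise. Put
$$E(K)=|K-2|+|K+2|,\qquad\text{so that}\qquad E(w+1/w)=2(|w|+1/|w|).$$
The *energy* $E_n$ is $E(K_n)$ for type $y$ and $E(L_n)$ for type $z$. In what follows $\varepsilon=\varepsilon_n=|t_n|^{1/2}$ is small. By (10), $|y_n|,|y_{n+1}|\le CE_n/\varepsilon$ at a step of type $y$, and similarly for $z$. Pointwise estimates are made outside the countable set of zeros and poles of the $x_n$, and extend to it by continuity when needed.

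We first show that the energy is almost nonincreasing. Dropping the index from $\Omega_n$, $P_n(s_n)$ and $Q_n(x_n)$, we have
$$\begin{gathered}K_{n-1}=\Omega+\frac Q\Omega-B_{n+1}x_n,\qquad K_n=\frac\Omega P+\frac{PQ}\Omega-B_{n+1}x_n,\\ L_n=\mu\Omega+\frac P{\mu\Omega}-A_{n+1}s_n.\end{gathered}\tag{11}$$
Hence $K_n-K_{n-1}=(P-1)(Q/\Omega-\Omega/P)$. The numbers $\Omega$ and $Q/\Omega$ have sum $K_{n-1}+B_{n+1}x_n$ and product $Q$, so both are $O(1+|K_{n-1}|+|x_n|)$. If $|x_n|\ge\varepsilon/2$, then $P-1=O(\varepsilon^2/|x_n|)$. Therefore
$$|K_n-K_{n-1}|\le C\varepsilon(1+|K_{n-1}|)\qquad\text{if }|x_n|\ge\varepsilon/2.\tag{12}$$
If steps $n-1$ and $n$ both have type $y$, then
$$|x_n|^2\,|x_n^2-A_nt_nx_n+t_n^2|\ge\varepsilon^4|Q|.$$
This forces $|x_n|\ge\varepsilon/2$, and (12) applies.

If step $n-1$ has type $y$ and step $n$ has type $z$, the two conditions give
$$|\mu|^{1/2}|\Omega|\ge|Q||s_n|^2/\varepsilon^2,\qquad |\mu|^{1/2}|\Omega|\ge|P||x_n|^2/\varepsilon^2 .$$
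Let $X=\max(|x_n|,|s_n|)\ge\varepsilon$. The smaller of the two moduli is at most $\varepsilon$, so $|\mu|^{1/2}|\Omega|\ge(1-C\varepsilon)X^2/\varepsilon^2$. Inserting this in (11),
$$K_{n-1}=\Omega+\frac1\Omega+O(\varepsilon|\Omega|),\qquad L_n=\mu\Omega+\frac1{\mu\Omega}+O(\varepsilon|\Omega|),\qquad|\mu|^{1/2}|\Omega|\ge1-C\varepsilon,\tag{13}$$
and so
$$E_{n-1}-E_n=2(1-|\mu|)\left(|\Omega|-\frac1{|\mu\Omega|}\right)+O(\varepsilon E_{n-1}).\tag{14}$$
The other two cases follow by (5a). Thus, with $C$ depending only on the parameters,
$$E_n\le(1+C\varepsilon_n)E_{n-1}.\tag{15}$$

Write $\rho=-\log|\tau|$, and let $\langle\cdot\rangle$ be the mean over the circle with given $\rho$. Since $E_{n+2}(\tau)=E_n(p\tau)$, (15) shows that $\langle\log E_n\rangle$ is bounded as $\rho\to+\infty$.

For a confined solution, $E_n$ is locally bounded. Indeed, near a pole of $x_{n+1}$ the type is $y$, and $x_n^{\pm1}$ and $Q_n(x_n)x_{n+1}$ are finite. Hence
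$$K_n=Q_n(x_n)\frac{x_{n+1}}{x_n}+\frac{x_n}{x_{n+1}}-B_{n+1}x_n$$
is finite. The other zeros and poles are symmetric. By (15), *the energy of a confined solution is bounded near $\tau=0$*.

Next, with $\delta^2f_n=f_{n+1}-2f_n+f_{n-1}$, consider
$$\Delta_n=\log|Q_n(x_n)|+\delta^2\log^+|x_n|=\log|P_n(s_n)|+\delta^2\log^+|y_n|.\tag{16}$$
We claim that $|\Delta_n|\le C\log E_{n-1}$. Suppose that $|x_n|\ge\varepsilon/2$ and that one of the steps $n-1,n$ has type $y$. By (12) and (15), both $K_{n-1}$ and $K_n$ are $O(E_{n-1})$. Also $P=1+O(\varepsilon)$, so (10) bounds the second expression in (16).

If instead $|s_n|\ge\varepsilon/2$ and one of the two steps has type $z$, we get in the same way bounds on the ratios of consecutive $1+|z_k|$. These imply the same bounds for $1+|x_k|$, and so bound the first expression. By the discussion of types above, these two cases are exhaustive. Hence $\langle\Delta_n\rangle=O(1)$ as $\rho\to+\infty$.

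We can now apply Jensen's formula. For a measure $\omega$, let $N(\omega)$ be a function of $\rho$ whose second derivative is the radial projection of $\omega$. It is defined up to an affine function, and for a divisor we choose it with integer slopes. With $dd^c\log|\tau|=\delta_0$, Jensen's formula reads $N(dd^c\Psi)=\langle\Psi\rangle$. The characteristic
$$T(f)=\langle\log^+|f|\rangle+N((f)_\infty)$$
is convex, being $N$ of the pullback by $f$ of the Haar measure of the unit circle. It obeys the usual rules of Nevanlinna theory up to $O(|\rho|)$.

Put $T_n=T(x_n)$, normalized so that $T_{n+2}(\rho)=T_n(\rho+\ell)$. By (8),
$$T_{n+1}-2T_n+T_{n-1}=\Xi_n:=\langle\Delta_n\rangle+\Lambda_n,\qquad\Lambda_n=N(\gamma_n-\varphi_n),\tag{17}$$
where $\Lambda_n$ has integer slopes. Eliminating $T_1$,
$$T_0(\rho+\ell)-2T_0(\rho)+T_0(\rho-\ell)=2\Xi_0(\rho)+\Xi_1(\rho)+\Xi_1(\rho-\ell).\tag{18}$$

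For the end $\rho\to-\infty$, let $\Delta_n'$ be the function $\Delta_{-n}$ of the solution transformed by (5b). Its mean is bounded at that end. With $\psi_n=\log^+|z_n|-\log^+|x_n|$, equation (3) gives
$$\Delta_0=\Delta_0'+2\psi_0-2m\rho,\qquad\Delta_1=\Delta_1'-\psi_0-\psi_2 .$$
At this end replace $T_0$ by $T_0+\langle\psi_0\rangle$, a change of $O(|\rho|)$. Then (17) and (18) hold with $\Xi_0=\Lambda_0-2m\rho+O(1)$ and $\Xi_1=\Lambda_1+O(1)$.

If $g>0$, the right side of (18) is $g\rho^2/\ell+O(|\rho|)$ at both ends. If $g=0$, then $\Lambda_0+\Lambda_1$ has an integer slope $\kappa_0$ near $+\infty$, and slope $\kappa_0+\deg(\varphi_0+\varphi_1)$ near $-\infty$. The right side of (18) is then $2\kappa_0\rho+O(1)$ at one end and $2\kappa_\infty|\rho|+O(1)$ at the other, where
$$\kappa_0+\kappa_\infty+\deg(\varphi_0+\varphi_1)=2m.\tag{19}$$
Summing twice, and recovering $T_1$ from (17), we obtain the following.

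**Proposition 1.** *For $n=0,1$, as $\tau\to0$ or $\tau\to\infty$,*
$$T_n=\frac{g\rho^4}{12\ell^3}+O(|\rho|^3)\quad(g>0),\qquad T_n=\frac{\kappa|\rho|^3}{3\ell^2}+O(\rho^2)\quad(g=0).\tag{20}$$
*Here $\kappa$ is $\kappa_0$ or $\kappa_\infty$ respectively. These integers satisfy (19), and are nonnegative since $T_0$ is convex.*

For example, $x=t^{1/2}$ solves (1) when $a=b$. It has $m=2$, $\kappa_0=\kappa_\infty=0$ and $\deg\varphi_0=\deg\varphi_1=2$.

## 4. An elliptic function attached to a confined solution

In this section and the next the solution is confined. Let $U$ be an elliptic function of order two on $\mathbb C^*/q^{\mathbb Z}$ with $U(1/w)=U(w)$. There are meromorphic functions $F,G$ on $\mathbb C$ such that
$$F(w+1/w)=U(w)=G(\mu w+1/(\mu w)).$$
Put $u_n=F(K_n)$ at a step of type $y$, and $u_n=G(L_n)$ at a step of type $z$. The energy being bounded, (12), (13) and their images under (5a) show that the spherical distance from $u_{n-1}$ to $u_n$ is $O(\varepsilon_n)$. So $u_n$ converges locally uniformly to a function $u$ with $u(p\tau)=u(\tau)$. It plays the role of the asymptotic exponent obtained from the Lax pair in [9–11].

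Let $v_n=y_{n+1}/y_n$. If $|x_n|,|s_n|\le\eta$ with $\eta$ small, then $v_n^{\pm1}$ are bounded by (10), and
$$K_n=v_n+\frac1{v_n}+O(\eta),\qquad L_n=\mu v_n+\frac1{\mu v_n}+O(\eta).\tag{21}$$
Where $\frac12\le|\zeta_n|\le2$, this applies with $\eta=C\varepsilon_n$, again by (10). There $F(K_n)$ and $G(L_n)$ are $O(\varepsilon_n)$ apart. Hence $u$ extends to a continuous map $\mathbb C^*\to\mathbb P^1$.

To see that $u$ is holomorphic, work near a point where it is finite, replacing $U$ by $1/U$ if necessary. Let $\chi$ be a smooth cutoff equal to $1$ for $|\zeta|\ge2$ and to $0$ for $|\zeta|\le\frac12$. The smooth functions
$$\tilde u_n=\chi(\zeta_n)F(K_n)+(1-\chi(\zeta_n))G(L_n)$$
tend uniformly to $u$. The square of the local $L^2$ norm of $\bar\partial\tilde u_n$ is at most $C\varepsilon_n^2$ times the spherical area covered by $\zeta_n$. That area is $O(n^3)$ by Proposition 1, while $\varepsilon_n$ decays exponentially. So $\bar\partial u=0$, and $u$ is constant or is an elliptic function on $\mathbb C^*/p^{\mathbb Z}$.

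Suppose that $u$ is not constant. Define a continuous function $H$ on $\mathbb P^1$ by $H(U(w))=\log|w|$ for $1\le|w|\le1/|\mu|$. We claim that almost everywhere
$$H_n:=\frac1n\left(\log^+|y_n|-\log^+|s_n|\right)\longrightarrow H(u).\tag{22}$$
Discarding a null set of $\tau$, we may assume that $u(\tau)=U(w)$ with $1<|w|<1/|\mu|$ and $|w|\ne|\mu|^{-1/2}$. We may also assume that $u(\tau)$ is not the value of $F$ or $G$ at one of the finitely many degenerate conics.

At late changes of type, (13) then shows that $|\Omega|$ stays away from $|\mu|^{-1/2}$. By (14), each such change lowers the energy by a fixed amount. The total increase allowed by (15) is finite, so the type is eventually constant.

Suppose that it is $y$. By (12), $K_n\to K=\lambda+1/\lambda$, where $U(\lambda)=u(\tau)$ and we may take $|\lambda|>1$. The first formula of (11) is the linear recurrence
$$P_n(s_n)\,y_{n+1}+y_{n-1}=K_{n-1}y_n+B_{n+1}.$$
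Its two-step matrix, acting on $(y_{2k},y_{2k+1},1)$, tends to a matrix with eigenvalues $\lambda^2,1,\lambda^{-2}$.

We use Poincaré's theorem in matrix form [18]. When the limiting eigenvalues have distinct moduli, a nowhere vanishing solution tends in direction to an eigenvector, and the ratios of its successive norms tend to the modulus of the eigenvalue. The third component of our vector excludes $\lambda^{-2}$. For the eigenvalue $1$, the point $(y_{2k},y_{2k+1})$ would tend to the centre of the limiting conic (9). That conic would contain its centre and be degenerate.

Hence $|y_n|^{1/n}\to|\lambda|$. Type $y$ forces $|\lambda|\le|\mu|^{-1/2}$ and $s_n\to0$, which gives (22). If the final type is $z$, the same argument gives $|z_n|^{1/n}\to|\lambda|\in(1,|\mu|^{-1/2}]$ with $u(\tau)=U(1/(\mu\lambda))$. Then $|y_n|^{1/n}\to1/|\mu\lambda|$ and $s_n\to0$, and (22) holds again.

The $H_n$ are locally uniformly bounded, so (22) holds in the sense of distributions. We have $dd^cH_n=(\sigma_n^+-\sigma_n^-)/n$, where $\sigma_n^\pm$ are the pullbacks by $y_n$ and $s_n$ of the Haar measure of the unit circle. Also $dd^cH=\sigma^+-\sigma^-$, where $\sigma^\pm$ are probability measures on the disjoint arcs $U(|w|=1)$ and $U(|w|=1/|\mu|)$. Every weak limit of $\sigma_n^+/n$ therefore dominates $u^*\sigma^+$.

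Take $n$ even and integrate the function $(\ell-|\rho|)^+$. Against $\sigma_n^+$ it gives the left side of (18) at $\rho=n\ell/2$, which is $\kappa_0n\ell+O(1)$. Its translates show in the same way that $\sigma_n^+/n$ has locally bounded mass, so weak limits exist. Against $u^*\sigma^+$ it gives $\ell\deg u$. We have thus proved:

**Proposition 2.** *If $u$ is not constant, then $\kappa_0\ge\deg u\ge2$.*

## 5. Linearization of the solutions of slow growth

Now suppose that $u\equiv u_*$ and that the solution is not meromorphic at $\tau=0$. We shall show that $\tau,x_0,x_1$ are algebraically dependent, and then that the solution is linearizable.

Let $T=T_0+T_1$. If $T=O(\rho)$, then $x_0,x_1$ have finitely many poles near $0$, and grow polynomially by the sub-mean value inequality. They would then be meromorphic at $0$. So by convexity $T/\rho\to\infty$. Since $T=O(\rho^3)$, there are $\rho_k\to\infty$ with $T(2\rho_k)\le16\,T(\rho_k)$.

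**The limiting curves.** We use the Ahlfors–Nevanlinna currents of the solution, as in McQuillan [19]. Let $\Gamma=(y_0,y_1)$. After passing to a subsequence,
$$\Theta^+(\omega)=\lim_k\frac{N(\Gamma^*\omega)(\rho_k)}{T(\rho_k)}$$
defines a positive current on the compactly supported $(1,1)$-forms of $\mathbb C^2$. Define $\Theta^-$ in the same way from $(z_0,z_1)$.

These currents are closed. Let $S(\rho)$ be the spherical area covered by $y_0,y_1$ on $e^{-\rho}<|\tau|<1$. For a compactly supported $1$-form $\xi$, Stokes' formula and the Cauchy–Schwarz inequality give
$$N(\Gamma^*d\xi)=O\big((\rho S)^{1/2}+\rho\big).$$
Since $\rho S(\rho)=O(T(2\rho))$, this is $o(T)$ along $\rho_k$.

If $y_0$ or $y_1$ is bounded and $\tau$ is small, step $0$ has type $y$ and both are bounded, by (10). The first main theorem therefore expresses $T$, up to $O(\rho)$, as $N(\Gamma^*\omega)$ with $\omega$ of compact support. So $\Theta^+\ne0$.

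As $\tau\to0$ we have $u_0\to u_*$. The bounded quantity $K_0$ or $L_0$, according to type, thus approaches a finite set. Hence $\Theta^\pm$ are supported on finitely many conics. A closed positive $(1,1)$-current supported on a curve is a nonnegative combination of its irreducible components [20, III.2.14]. So $\Theta^\pm$ are such combinations of conics and of lines contained in degenerate conics.

Let $\nu^+(v)$ be the intersection number of $\Theta^+$ with the line at infinity at $y_1/y_0=v$. Let $\nu^-(v)$ be that of $\Theta^-$ at $z_1/z_0=1/(\mu v)$. Both functions have finite support in $W=U^{-1}(u_*)$, and $\nu^+\ne0$. The set $W$ is one orbit of the group generated by
$$\iota^+(v)=1/v,\qquad\iota^-(v)=1/(qv).$$
A complete conic in $\Theta^\pm$ makes an $\iota^\pm$-invariant contribution to $\nu^\pm$.

**The equality $\nu^+=\nu^-$.** Form a graph whose vertices are the $\iota^+$-orbits and the $\iota^-$-orbits in $W$. Each $v\in W$ is an edge joining its two orbits. The graph is connected and infinite, and its vertices have degree at most two. So it has no cycle, and removing any edge disconnects it.

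Fix a small $\eta$, and then a sufficiently small punctured disc in $\tau$. Divide the disc into the disjoint closed sets $\mathcal Y=\{|y_0|\le1/\eta\}$ and $\mathcal Z=\{|z_0|\le1/\eta\}$, and the remainder $\mathcal N$. We label the points as follows.

- On $\mathcal Y$, the value of $K_0$ selects an $\iota^+$-orbit.
- On $\mathcal Z$, the value of $L_0$ selects an $\iota^-$-orbit.
- On the closure of $\mathcal N$, by (21), $v_0$ is close to a unique element of $W$.

These labels are locally constant. At a boundary point of $\mathcal N$, the vertex is an end of the edge, again by (21).

Let $\vartheta(y)$ be a smooth function of $|y|$, equal to $0$ for $|y|\le2/\eta$ and to $\log|y|$ for $|y|\ge3/\eta$. Given $v\in W$, put
$$\Psi=\vartheta(y_0)-\vartheta(z_0)+\log|z_0|$$
on the part $\mathcal N_v$ of $\mathcal N$ labelled $v$. This equals $0$ near $\mathcal Y$ and $-\log|t|$ near $\mathcal Z$. Extend it by $0$ where the label lies on the $\iota^+$ side of the edge $v$, and by $-\log|t|$ where it lies on the other side.

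Then $\Psi$ is smooth and is $O(\rho)$. The form $dd^c\Psi$ equals $dd^c\vartheta(y_0)-dd^c\vartheta(z_0)$ on $\mathcal N_v$ and vanishes elsewhere. The two terms are pullbacks of compactly supported forms, obtained from $dd^c\vartheta$ by a cutoff in $v_0$ around $v$. For small $\eta$, the values of $\Theta^+$ and $\Theta^-$ on these forms are $\nu^+(v)$ and $\nu^-(v)$. Dividing Jensen's formula by $T(\rho_k)$, we find
$$\nu^+(v)=\nu^-(v).\tag{23}$$

**The algebraic relation.** Assume, for a contradiction, that $\tau,x_0,x_1$ are algebraically independent. Suppose that $b_1^2\ne1$. Every conic (9) with $n=0$ then crosses $y_0=0$ transversally at $(0,b_1)$ and $(0,1/b_1)$. Let $c_1,c_2$ be the total weights of the components of $\Theta^+$ through these two points. We show that $c_1=c_2$.

Take an integer $e\ge1$ and put $M=e^2$. We look for a Laurent polynomial $R(x_0,x_1)$ over $\mathbb C(\tau)$, with both exponents in $[-M,M]$, such that:

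- for $1\le k\le M$, the coefficients of $x_1^k$, $x_1^{-k}$, $x_0^{-k}$ are divisible by $Q_0(x_0)^k$, $P_0(s_0)^k$, $P_1(s_1)^k$ respectively;
- for $|k|\le M$, the coefficient of $x_0^k$ is divisible by $(y_1-b_1)^{(k+e-1)^+}(y_1-1/b_1)^{(k-e)^+}$.

The number of linear conditions is
$$3M(M+1)+M^2+e^2-e<(2M+1)^2.$$
So a nonzero $R$ exists. By our assumption it does not vanish identically on the solution.

For small $\tau$ and small $|y_0|$, equation (9) and the energy bound give $Q_1(y_1)=O(y_0)$. So $y_1-b_1$ or $y_1-1/b_1$ is $O(y_0)$. Up to a fixed power of $1/|\tau|$, $R$ is then $O(|y_0|^{e-1})$ or $O(|y_0|^{-e})$ respectively. Where $y_1$, $z_0$ or $z_1$ is small, the first set of conditions bounds $R$ by a power of $1/|\tau|$ in the same way. Elsewhere $x_0^{\pm1},x_1^{\pm1}$ are themselves so bounded.

Let $h(y)$ be smooth for $y\ne0$, equal to $\log|y|$ near $0$, and zero outside a small disc. Let $h_1$ equal $h(y_0)$ where $y_1$ is near $b_1$, and $0$ elsewhere. Define $h_2$ likewise with $1/b_1$. The bounds just obtained say that
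$$\Psi=\log|R|-(e-1)h_1+eh_2\le C\rho .$$
In particular the point masses of $dd^c\Psi$ are nonnegative. Its smooth part is $\Gamma^*((e-1)\omega_1-e\omega_2)$, where $\omega_i$ has compact support and $\Theta^+(\omega_i)=c_i$. Jensen's formula gives $(e-1)c_1\le ec_2$. Letting $e\to\infty$, and then exchanging the two roots, we get $c_1=c_2$. The same holds on the line $y_1=0$ if $b_0^2\neq1$.

The degenerate conics (9) with $n=0$ are
$$(1-y_0/b_0-y_1/b_1)(1-b_0y_0-b_1y_1)=0$$
and the one obtained by inverting $b_0$. Let $D,D'$ be the differences between the weights, in $\Theta^+$, of the first and the second line in each.

- If $b_0^2\ne1$ and $b_1^2\ne1$, the two equalities read $D+D'=D-D'=0$.
- If exactly one of $b_0^2,b_1^2$ is $1$, there is one degenerate conic, and the available equality reads $D=0$.
- If both are $1$, the degenerate conic is a double line.

In every case $\Theta^+$ is a combination of complete conics, so $\nu^+$ is $\iota^+$-invariant. By (5a), $\nu^-$ is $\iota^-$-invariant. By (23), $\nu^+$ is then invariant under $v\to qv$. This is impossible for a nonzero function of finite support. Hence $\tau,x_0,x_1$ are algebraically dependent.

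**The Riccati equation.** From here on we use only this dependence and the fact that the solution is not rational. The argument shows that the relation defines one of Sakai's nodal curves [7].

An algebraic function that is meromorphic on $\mathbb C^*$ is rational. So $\mathcal F=\mathbb C(\tau,x_0,x_1)$ is the function field of an absolutely irreducible curve $\mathcal C\subset\mathbb P^1\times\mathbb P^1$ over $\mathbb C(\tau)$. By (3), no $x_n$ is rational, and $\tau\to p\tau$ is an automorphism of $\mathcal F$. The degrees $d_n$ of the $x_n$ on $\mathcal C$ therefore have period two.

The computation leading to (8) holds at the places of $\mathcal C$, with $\varphi_n=0$ because $t$ is transcendental. It gives $\delta^2d_n=\deg\gamma_n\ge0$. Adding the cases $n=0,1$, we find $d_0=d_1=d$ and $\gamma_0=\gamma_1=0$ on $\mathcal C$.

Thus $\mathcal C$ meets the four lines $x_1=\infty$, $x_0=\infty$, $x_1=0$, $x_0=0$ only where the other coordinate is $b_0^{\pm1}$, $b_1^{\pm1}$, $a_0^{\pm1}t_0$, $a_1^{\pm1}t_1$ respectively. Blow up these eight points, blowing up twice along the line at a double root. The strict transform of $x_1=\infty$ has local equation $y_1/Q_0(x_0)=0$, and similarly for the other lines. Since $\gamma_n=0$, the strict transform of $\mathcal C$ misses all four.

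The two multiplicities of $\mathcal C$ on the $i$-th line therefore add up to $d$. Write them as $(d\pm k_i)/2$. The arithmetic genus of the strict transform is $(d-1)^2$ minus the sum of the eight terms $\binom{(d\pm k_i)/2}{2}$, that is,
$$1-\tfrac14\left(k_1^2+k_2^2+k_3^2+k_4^2\right).\tag{24}$$
On each line, the product of the roots of the equation of $\mathcal C$ is, up to the sign $(-1)^d$, the ratio of two corner coefficients. Comparing the four ratios gives
$$\mu^d=a_0^{k_3}a_1^{-k_4}b_0^{-k_1}b_1^{k_2}.\tag{25}$$
As $|\mu|\ne1$, the $k_i$ do not all vanish. So the nonnegative integer (24) is $0$. By Tsen's theorem a curve of genus zero over $\mathbb C(\tau)$ is rational, and $\mathcal F=\mathbb C(\tau,w)$. The function $w(p\tau)$ also generates $\mathcal F$ over $\mathbb C(\tau)$, and is therefore homographic in $w$. Thus:

**Proposition 3.** *If $u$ is constant, the solution is meromorphic at $\tau=0$ or is linearizable.*

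## 6. The single-valued solutions of the discrete P$_{\rm III}$

For a linearizable solution, $T(w)$ changes by $O(|\rho|)$ when $\rho$ is shifted by $\ell$. Hence $T_n=O(\rho^2)$ at both ends. For a solution meromorphic at one end, $T_n=O(|\rho|)$ there. By Proposition 1, such solutions are confined and the corresponding $\kappa$ vanishes. Combining this with Propositions 2 and 3, and using (5b) for the end at infinity, we obtain the main result.

**Theorem 1.** *Let $0<|\mu|<1$ and let $A_0,A_1,B_0,B_1$ be arbitrary. Consider a solution of (3) meromorphic for $\tau=t^{1/m}\in\mathbb C^*$.*

*(i) Its characteristic is given by (20).*

*(ii) If it is confined, then $\kappa_0+\kappa_\infty\le2m$, and neither integer equals $1$. Each of them vanishes if and only if the solution is linearizable or is meromorphic at the corresponding end.*

*(iii) The characteristic is $o(|\rho|^3)$ at both ends if and only if the solution is rational in $\tau$ or linearizable.*

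*(iv) If $m=1$, a confined solution is linearizable or is meromorphic at $t=0$ or at $t=\infty$. Unless it is rational or linearizable, $(\kappa_0,\kappa_\infty)$ is $(0,2)$ or $(2,0)$.*

Part (iv) follows from (ii), since two integers that are at least $2$ cannot have sum at most $2$. Thus, apart from the linearizable ones, the single-valued confined solutions of $q$-P$_{\rm VI}$ are exhausted by the convergent Laurent series at the two ends, of the kind studied in [8].

Let us return to (1), with $m=1$. No solution is meromorphic at infinity. Indeed, if $x\sim ct^k$ there, the left side of (1) has order $t^{2k}$. The right side is bounded for $k\ge1$, and grows at least like $t^2$ for $k\le0$. By (iv), every confined solution that is not linearizable has $(\kappa_0,\kappa_\infty)=(0,2)$. Since $\ell=2\log(1/|\mu|)$, this gives (2).

Next consider a linearizable solution of (1). The map $(x_0,x_1)\to(x_2,x_1)$ is a local isomorphism at the blown-up points of $x_1=\infty$ and $x_1=0$, and exchanges the two points on each line. It carries $\mathcal C$ to the curve obtained from $\mathcal C$ by $t\to\mu t$ and an exchange of coordinates. So $k_2=-k_1$ and $k_4=-k_3$, except that at a double root the sign is immaterial in (25). The vanishing of (24) now forces all $k_i=\pm1$. Hence $d$ is odd, and (25) reads $\mu^d=a^{\pm2}b^{\pm2}$. The case $d=1$ is the constraint in (6).

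Finally, comparing leading terms at $t=0$ leaves two possibilities for a solution meromorphic there: $x=B+O(t)$ and $x=t/A+O(t^2)$, where $A=a+1/a$ and $B=b+1/b$. They are exchanged by (5a). In the first case, the coefficient of $t^k$ in $y=1/x$ enters the recursion with the factor
$$\mu^k+\mu^{-k}+b^2+b^{-2}.$$
If $-b^2\notin\mu^{\mathbb Z}$, there is therefore exactly one formal solution. The equation can be written $y(t)=\Phi(t,y(\mu t),y(\mu^2t))$, with $\Phi$ rational and regular at $(0,1/B,1/B)$. On a small disc this is a contraction among the functions near a sufficiently long truncation of the series and having the same initial terms. So the series converges, and the same formula continues it meromorphically to $\mathbb C$. We have proved:

**Theorem 2.** *Let $|\mu|\ne1$. A confined solution of (1), meromorphic for $t\in\mathbb C^*$, is either linearizable, or meromorphic in the whole plane with characteristic (2). Linearizable solutions can exist only if $a^2b^2$ or $a^2/b^2$ is an odd power of $\mu$. If neither is, and $-a^2,-b^2\notin\mu^{\mathbb Z}$, then there are exactly two confined solutions:*
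$$x=b+\frac1b+O(t),\qquad x=\frac{t}{a+1/a}+O(t^2).$$

## 7. Conclusion

The two kinds of special solution sought in [2], rational and linearizable, are singled out among all meromorphic solutions of d-P$_{\rm III}$ and $q$-P$_{\rm VI}$ by their growth alone. No solution has a characteristic of order strictly between $\log^2r$ and $|\log r|^3$.

This also gives a precise form to the new special functions anticipated in [2]. For a meromorphic solution of a linear $q$-difference system with rational coefficients, the characteristic changes by $O(|\rho|)$ at each step, and so is $O(\rho^2)$, as in [15]. The same bound holds for every meromorphic function algebraic over a field generated by such solutions. A solution that is neither rational nor linearizable is therefore not algebraic over theta functions, $q$-Bessel functions or other meromorphic basic hypergeometric functions.

We have not listed the rational solutions, nor discussed which values $g>0$ occur. The case $|\mu|=1$ and the additive, alternate d-P$_{\rm III}$ of [2] lie outside the present method, which rests on the summability of the $\varepsilon_n$.

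## References

[1] A. Ramani, B. Grammaticos and J. Hietarinta, Phys. Rev. Lett. 67 (1991) 1829.

[2] B. Grammaticos, F.W. Nijhoff, V. Papageorgiou, A. Ramani and J. Satsuma, Phys. Lett. A 185 (1994) 446.

[3] K. Kajiwara, Y. Ohta and J. Satsuma, J. Math. Phys. 36 (1995) 4162.

[4] M. Jimbo and H. Sakai, Lett. Math. Phys. 38 (1996) 145.

[5] H. Sakai, Nonlinearity 11 (1998) 823.

[6] T. Tsuda and T. Masuda, Commun. Math. Phys. 262 (2006) 595.

[7] H. Sakai, Commun. Math. Phys. 220 (2001) 165.

[8] Y. Ohyama, RIMS Kôkyûroku Bessatsu B13 (2009) 45.

[9] T. Mano, Nonlinearity 23 (2010) 1585.

[10] P. Roffelsen, *On q-Painlevé VI and the geometry of Segre surfaces*, arXiv:2305.17912.

[11] Y. Ohyama, J.-P. Ramis and J. Sauloy, Ann. Fac. Sci. Toulouse Math. 29 (2020) 1119.

[12] N. Joshi and P. Roffelsen, *On the monodromy manifold of q-Painlevé VI and its Riemann–Hilbert problem*, arXiv:2202.10597.

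[13] M.J. Ablowitz, R. Halburd and B. Herbst, Nonlinearity 13 (2000) 889.

[14] R. Korhonen and Z.-T. Wen, Trans. Amer. Math. Soc. 368 (2016) 4993.

[15] W. Bergweiler, K. Ishizaki and N. Yanagihara, Methods Appl. Anal. 5 (1998) 248.

[16] R.G. Halburd, Proc. R. Soc. A 473 (2017) 20160831.

[17] A. Ramani, B. Grammaticos, R. Willox and T. Mase, *Calculating algebraic entropies: an express method*, arXiv:1611.05111.

[18] A. Máté and P. Nevai, J. Approx. Theory 63 (1990) 92.

[19] M. McQuillan, Publ. Math. IHÉS 87 (1998) 121.

[20] J.-P. Demailly, *Complex analytic and differential geometry* (Institut Fourier, Grenoble 2012).
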